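\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\numberwithin{equation}{section}

\begin{document}

\title[Matrix Li-Yau-Hamilton Estimate under Ricci Flow]{A Short Proof of the Matrix Li-Yau-Hamilton Estimate under Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the matrix estimate of X. Li and Q. S. Zhang for positive solutions to the heat equation on a complete Ricci flow with bounded nonnegative sectional curvature. After a small multiple of $\p_t\log u$ is added to the Hessian of $\log u$, the estimate can be localized. It then follows from the derivative tests at a single maximum point, with no growth estimates and no separate treatment of noncompact manifolds.
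\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a positive solution to the heat equation on a complete Riemannian manifold $(M^n,g)$ with nonnegative Ricci curvature. The differential Harnack inequality of P. Li and S.-T. Yau \cite{LY86} states that
\begin{equation}\label{eq LY}
\Delta\log u+\frac{n}{2t}\geq 0.
\end{equation}
Hamilton \cite{Hamilton93} found that if $M$ is compact, with nonnegative sectional curvature and parallel Ricci tensor, then \eqref{eq LY} is the trace of the inequality
\begin{equation*}
\n_i\n_j\log u+\frac{1}{2t}g_{ij}\geq 0.
\end{equation*}
K\"ahler analogues are due to Cao and Ni \cite{CN05} for a fixed metric and to Chow and Ni (see \cite{Ni07}) under the K\"ahler-Ricci flow.

When the metric moves by the Ricci flow $\p_tg=-2\Ric$, the derivatives of the Ricci tensor drop out of Hamilton's computation. X. Li and Q. S. Zhang used this to prove the following result \cite[Theorem 1.1]{LZ}. The purpose of this paper is to give a simpler proof of it.

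\begin{theorem}[Li-Zhang]\label{thm main}
Let $(M^n,g(t))$, $t\in[0,T]$, be a complete Ricci flow whose sectional curvature is nonnegative and which satisfies $\Ric\leq\kappa g$ for a constant $\kappa>0$. Then every positive solution $u$ to
\begin{equation}\label{eq heat}
u_t=\Delta_{g(t)}u
\end{equation}
on $M\times[0,T]$ satisfies
\begin{equation}\label{eq main}
\n_i\n_j\log u+c(t)g_{ij}\geq 0,\qquad c(t):=\frac{\kappa}{1-e^{-2\kappa t}},
\end{equation}
on $M\times(0,T)$.
\end{theorem}

For compact $M$, the proof in \cite{LZ} is already a brief application of Hamilton's tensor maximum principle. Most of the work lies in the noncompact case, because nothing is assumed about $u$ at infinity. There the argument, modeled on \cite{CN05,Ni07}, has four stages. The Li-Yau estimate under Ricci flow and its Harnack inequality bound the growth of $u$. Integration by parts gives weighted $L^2$ bounds for $\n u$ and $\n^2u$. The negative part of the least eigenvalue of $tu(\n^2\log u+cg)$ is shown to be a weak subsolution of the heat equation. Finally, a maximum principle for subsolutions in a weighted $L^2$ class is invoked. X. Li, Liu, and Ren \cite{LLR25} rely on the same methods for the noncompact case of their K\"ahler version. Other variants of Theorem \ref{thm main} concern nonlinear heat equations \cite{YLR25} and compact flows with $|\Ric|\leq\sigma/t$ \cite{LWZ25}.

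We replace these four stages, and the compact case, by one pointwise argument. It proves a local estimate, of which \eqref{eq main} is a limit. Below, $M$ is assumed connected without loss of generality, and $d_t$ is the distance of $g(t)$.

\begin{theorem}\label{thm local}
Let $(M^n,g(t))$ and $c(t)$ be as in Theorem \ref{thm main}. Given $p\in M$ and $r,\ve>0$, put
\begin{equation*}
\phi(x,t)=1-\frac{e^{2\kappa(t-T)}d_t^2(p,x)}{r^2},\qquad a=1+n\ve,\qquad C=4n+12+\frac{4a^2}{\ve}.
\end{equation*}
Let $u$ be a smooth positive solution to \eqref{eq heat} on a neighborhood of $\Omega:=\{\phi\geq0\}$ in $M\times[0,T]$. Then, wherever $\phi>0$ and $t>0$,
\begin{equation}\label{eq local}
\n_i\n_j\log u+\ve\frac{u_t}{u}g_{ij}+\frac{a^2}{\phi^2}\left(c(t)+\frac{C}{r^2}\right)g_{ij}\geq0.
\end{equation}
\end{theorem}

\begin{remark}
The estimate \eqref{eq local} is false without the term $\ve u_t/u$. On $\R^n$, let $u$ be a constant $\sigma>0$ plus the heat kernel with a pole $(y,s)$ outside $\Omega$, extended by zero to earlier times. For $t>s$, the Hessian of $\log u$ at $(p,t)$ tends to $-\frac{1}{2(t-s)}\delta_{ij}$ as $\sigma\to0$, and $t-s$ can be arbitrarily small.
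\end{remark}

The role of this term is as follows. The equation for $\n^2\log u$ has the drift $2\n\log u$, so a cutoff function creates an error of size $|\n\log u|/r$, for which no bound is available in advance. Adding $\ve\,\p_t\log u$ supplies a term $\ve|\n\log u|^2$ that absorbs the error. It costs almost nothing, since $\p_t\log u$ evolves with the same drift and with a curvature term of the same form.

This is a matrix form of the device by which Li and Yau \cite{LY86} localized \eqref{eq LY}. Indeed, the trace of the first two terms in \eqref{eq local} is their quantity $a\,u_t/u-|\n u|^2/u^2$ with $a>1$; see \cite{BCP10} for the scalar estimate under Ricci flow. The evolution equation of the Hessian and the test function for its least eigenvalue are those of \cite{LZ}, and the cut locus is handled by Calabi's trick \cite{Calabi58}. Local \emph{upper} bounds for the Hessian were obtained by Han and Zhang \cite{HZ16}. What we add is the observation that the Li-Yau device applies to the least eigenvalue and loses nothing in the limit. Apart from the standard identities for the curvature and the Christoffel symbols, the only result we quote is the Laplacian comparison theorem: if $\Ric\geq0$ on a complete manifold, then $\Delta d^2(q,\cdot)\leq2n$ away from the cut locus of $q$.

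Section 2 contains the two evolution equations that we need. Both theorems are proved in Section 3.

\section{Evolution Equations}

Let $u$ be a positive solution to \eqref{eq heat} under the Ricci flow. Then $v=\log u$ satisfies
\begin{equation}\label{eq v}
v_t=\Delta v+|\n v|^2.
\end{equation}
We write
\begin{equation*}
H_{ij}=\n_i\n_jv,\qquad A_{ij}=H_{ij}+\n_iv\n_jv,\qquad L=\p_t-\Delta-2\n_kv\n_k.
\end{equation*}
Repeated indices are contracted with $g(t)$. Our sign convention is
$(\n_i\n_j-\n_j\n_i)\omega_k=R_{ijkl}\omega_l$, so that $R_{ij}=R_{ikjk}$.

\begin{proposition}\label{prop evolution}
With this notation,
\begin{align}
LH_{ij}&=2H_{ik}H_{jk}+2R_{ikjl}A_{kl}-R_{ik}H_{jk}-R_{jk}H_{ik},\label{eq LH}\\
Lv_t&=2R_{kl}A_{kl}.\label{eq Lvt}
\end{align}
\end{proposition}

\begin{proof}
The computation is standard (see \cite{CLN,LZ}), and we include it for completeness. Put $E_{ij}=(\n_iR_{jl}+\n_jR_{il}-\n_lR_{ij})\n_lv$. Under the Ricci flow, $E_{ij}=-(\p_t\Gamma_{ij}^l)\n_lv$, and hence
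\begin{equation}\label{eq dtH}
\p_tH_{ij}=\n_i\n_jv_t+E_{ij}.
\end{equation}
The Ricci identity gives $\n_iH_{kj}=\n_kH_{ij}+R_{ikjl}\n_lv$. Therefore
\begin{equation*}
\n_i\n_j|\n v|^2=2H_{ik}H_{jk}+2\n_kv\n_kH_{ij}+2R_{ikjl}\n_kv\n_lv.
\end{equation*}
The same identity, its trace $\n_kH_{kj}=\n_j\Delta v+R_{jl}\n_lv$, and the Bianchi identity $\n_kR_{ikjl}=\n_lR_{ij}-\n_jR_{il}$ give
\begin{align*}
\Delta H_{ij}&=\n_k(\n_iH_{kj}-R_{ikjl}\n_lv)\\
&=\n_i\n_kH_{kj}+R_{ik}H_{jk}-2R_{ikjl}H_{kl}-\n_kR_{ikjl}\n_lv\\
&=\n_i\n_j\Delta v+E_{ij}-2R_{ikjl}H_{kl}+R_{ik}H_{jk}+R_{jk}H_{ik}.
\end{align*}
Subtracting this from \eqref{eq dtH} and using \eqref{eq v} proves \eqref{eq LH}. For \eqref{eq Lvt}, differentiate $v_t=g^{kl}A_{kl}$ in time, using $\p_tg^{kl}=2R^{kl}$, \eqref{eq dtH}, and $E_{kk}=(2\n_kR_{kl}-\n_lR)\n_lv=0$.
\end{proof}

\section{Matrix Harnack via a Cutoff Function}

We work in the setting of Theorem \ref{thm local}. Let $-\mu(x,t)$ be the least eigenvalue of $H_{ij}$ with respect to $g(t)$, and consider the continuous function
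\begin{equation*}
F=\mu-\ve v_t.
\end{equation*}
By \eqref{eq v} and $\Delta v\geq-n\mu$,
\begin{equation}\label{eq key}
F+\ve|\n v|^2=\mu-\ve\Delta v\leq a\mu.
\end{equation}
Neither $F$ nor $\phi$ need be smooth, so we first touch each of them from below by a smooth function.

\begin{lemma}\label{lemma F}
Suppose $F(x_0,t_0)\geq a^2\kappa$. Then near $(x_0,t_0)$ there is a smooth function $\tilde F\leq F$ such that, at $(x_0,t_0)$, we have $\tilde F=F$ and
\begin{equation}\label{eq LF}
L\tilde F\leq-2F\left(\frac{F+\ve|\n v|^2}{a^2}-\kappa\right).
\end{equation}
\end{lemma}

\begin{proof}
Choose an orthonormal basis at $(x_0,t_0)$ whose first vector $e$ is an eigenvector of $H$ for $-\mu$. Extend $e$, independently of time, by parallel transport along the $g(t_0)$-geodesics issuing from $x_0$. Then $\n e=0$ and $\Delta e=0$ at $(x_0,t_0)$. The function
\begin{equation*}
\tilde F=-\frac{H(e,e)}{g(e,e)}-\ve v_t
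\end{equation*}
touches $F$ from below. At $(x_0,t_0)$ we have $\p_tg(e,e)=-2R_{11}$, so Proposition \ref{prop evolution} yields
\begin{equation*}
L\tilde F=-LH_{11}+2\mu R_{11}-\ve Lv_t=-2\mu^2-2(R_{1k1l}+\ve R_{kl})A_{kl}.
\end{equation*}
Since the sectional curvature is nonnegative, the matrix $R_{1k1l}+\ve R_{kl}$ is positive semidefinite. Its trace is $R_{11}+\ve R\leq a\kappa$. Moreover $A\geq H\geq-\mu g$, and $\mu>0$ by \eqref{eq key}. Hence
\begin{equation*}
L\tilde F\leq-2\mu^2+2a\kappa\mu=-2a\mu\left(\frac{\mu}{a}-\kappa\right).
\end{equation*}
By \eqref{eq key}, $a\mu\geq F$ and $\mu/a\geq(F+\ve|\n v|^2)/a^2\geq\kappa$. This gives \eqref{eq LF}.
\end{proof}

\begin{lemma}\label{lemma phi}
The set $\Omega$ is compact. For each $(x_0,t_0)\in\Omega$ there is a function $\tilde\phi(x)$, smooth near $x_0$, such that $\tilde\phi(x)\leq\phi(x,t)$ for $t\leq t_0$ and, at $(x_0,t_0)$,
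\begin{equation}\label{eq cutoff}
\tilde\phi=\phi,\qquad|\n\tilde\phi|\leq\frac2r,\qquad\Delta\tilde\phi\geq-\frac{4n}{r^2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $0\leq\Ric\leq\kappa g$, the metrics $g(t)$ are nonincreasing and the metrics $e^{2\kappa t}g(t)$ are nondecreasing. Thus $\phi$ is continuous and nonincreasing in $t$. In particular, $\Omega$ is a closed subset of the compact set $\{d_0(p,\cdot)\leq e^{\kappa T}r\}\times[0,T]$.

Write $d=d_{t_0}$, let $q$ be the midpoint of a minimizing $g(t_0)$-geodesic from $p$ to $x_0$ (with $q=p$ if $x_0=p$), and set
\begin{equation*}
\tilde\phi(x)=1-\frac{2e^{2\kappa(t_0-T)}}{r^2}\left(d^2(p,q)+d^2(q,x)\right).
\end{equation*}
By the triangle inequality, $\tilde\phi(x)\leq\phi(x,t_0)\leq\phi(x,t)$ for $t\leq t_0$, with equality at $(x_0,t_0)$. The point $x_0$ is not in the cut locus of $q$, so $\tilde\phi$ is smooth near $x_0$. The two bounds in \eqref{eq cutoff} follow from $2d(q,x_0)=d(p,x_0)\leq e^{\kappa(T-t_0)}r$ and $\Delta d^2(q,\cdot)\leq2n$.
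\end{proof}

\begin{proof}[Proof of Theorem \ref{thm local}]
Put $b(t)=c(t)+C/r^2$. We must show that $\phi^2F/b\leq a^2$. Since $c>\kappa$ and $c'=-2c(c-\kappa)$, we have
\begin{equation}\label{eq b}
b>\kappa,\qquad b'/b\geq-2(c-\kappa).
\end{equation}
As $b\to\infty$ when $t\to0$, the function $\phi^2F/b$ extends continuously to $\Omega$, with value zero at $t=0$. Suppose that its maximum $m$ exceeds $a^2$, and let it be attained at $(x_0,t_0)$. At this point $t_0>0$, $0<\phi\leq1$, and $F=mb/\phi^2>a^2\kappa$, so both lemmas apply. Near $(x_0,t_0)$ and for $t\leq t_0$,
\begin{equation*}
\tilde F\leq F\leq mb\,\phi^{-2}\leq mb\,\tilde\phi^{-2},
\end{equation*}
with equality at $(x_0,t_0)$. There, the difference $\tilde F-mb\,\tilde\phi^{-2}$ has zero gradient, nonpositive Laplacian, and nonnegative time derivative. Using \eqref{eq cutoff} and \eqref{eq b}, we obtain
\begin{align*}
L\tilde F\geq L(mb\,\tilde\phi^{-2})
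&=F\left(\frac{b'}{b}+\frac{2\Delta\tilde\phi}{\phi}-\frac{6|\n\tilde\phi|^2}{\phi^2}+\frac{4\langle\n v,\n\tilde\phi\rangle}{\phi}\right)\\
&\geq-2F\left(c-\kappa+\frac{4n+12}{r^2\phi^2}+\frac{4|\n v|}{r\phi}\right).
\end{align*}
Comparing with \eqref{eq LF} and applying $2\alpha\beta\leq\alpha^2+\beta^2$ to the last term gives
\begin{equation*}
\frac{F+\ve|\n v|^2}{a^2}\leq c+\frac{4n+12}{r^2\phi^2}+\frac{4|\n v|}{r\phi}\leq c+\frac{C}{r^2\phi^2}+\frac{\ve|\n v|^2}{a^2}.
\end{equation*}
The gradient terms cancel, leaving $F\leq a^2b/\phi^2$ at $(x_0,t_0)$. This contradicts $m>a^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Fix $(x,t)\in M\times(0,T)$ and apply Theorem \ref{thm local} with $p=x$, so that $\phi(x,t)=1$. Letting $r\to\infty$ and then $\ve\to0$ in \eqref{eq local} gives \eqref{eq main} at $(x,t)$. If $u$ is not smooth up to the ends of $[0,T]$, apply this conclusion on $[s,t]$, with $s>0$ as the initial time, and let $s\to0$.
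\end{proof}

\end{document}
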